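\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\ov}{\overline{v}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gp}{\gamma_{\Theta^{1/2},+}}

\begin{document}
\title[A short proof for the caloric capacity of Cantor sets]
{A short proof of the estimate for the $(1/2,+)$-caloric capacity of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Hern\'andez's two-sided estimate for the $(1/2,+)$-caloric capacity of corner-like Cantor sets of $\mathbb{R}^{n+1}$. The upper bound follows from Tonelli's theorem and one explicit measure, which gives slightly more weight to later times. No symmetrization of the kernel, singular integral theory or equilibrium potential is needed. The argument covers all contraction ratios in $(0,1/2]$, and its constants depend only on the dimension.
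\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Mateu \& Prat introduced the $1/2$-caloric capacity in \cite{MPr} to describe the removable sets for bounded solutions of the equation associated with
\begin{equation*}
\Theta^{1/2}:=(-\Delta_x)^{1/2}+\partial_t, \qquad (x,t)\in\mathbb{R}^n\times\mathbb{R}.
\end{equation*}
They also showed that the self-similar corner-like Cantor set of dimension $n$ is removable. Hern\'andez \cite{He} then studied the version of this capacity defined through positive measures, $\gp$, on the Cantor set $E$ with variable contraction ratios $0<\lambda_j\leq\tau_0<1/2$. His main result \cite[Theorems 4.1, 4.2 and Corollary 4.3]{He} is the estimate
\begin{equation}
\label{eq1.1}
\gp(E)\approx\Bigg(\sum_{j=0}^{\infty}\theta_j\Bigg)^{-1},
\qquad \theta_j:=\frac{1}{2^{j(n+1)}(\lambda_1\cdots\lambda_j)^n},
\end{equation}
together with its analogue for each finite generation, with constants depending on $n$ and $\tau_0$.

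For radial kernels, results of this type are classical; see Ohtsuka \cite{O}, Carleson \cite[Chapter IV]{C} and Eiderman \cite{Ei}. The upper bound for the capacity can then be obtained by checking that the uniform measure has a large potential at every point of the set. The fundamental solution $P$ of $\Theta^{1/2}$, however, vanishes for negative times, and the relevant potential of the uniform measure is zero on the whole top face of $E$. This is the real difficulty in \eqref{eq1.1}.

In \cite{He} it is overcome by proving that $P$ and its symmetrization define comparable capacities on all compact sets. That proof uses the growth of admissible measures, a BMO estimate, a $T1$ theorem for non-doubling measures and the $L^2$ characterization of \cite[Theorem 4.3]{MPr}. More recently, Mart\'in-Ag\"uera \& Prat \cite{MAPr} constructed equilibrium potentials and proved that the capacities of $\Theta^{1/2}$ and of its conjugate coincide, whether defined through distributions or positive measures (for the latter, see also Nishio \cite{N}). For the comparison with the symmetric capacity they rely on \cite[Theorem 2.1]{HMPr}, which goes back to \cite{He} and \cite{MPr}.

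Here we keep the kernel and change the measure. At each generation we move a fraction of the mass from the lower subcubes to the upper ones. A point in an upper subcube gains potential because its own subcube has become heavier. A point in a lower subcube loses the corresponding amount, but it sees the upper subcubes, and they make up for the loss. The resulting induction, Lemma \ref{lem3.1}, takes the place of the entire comparison of capacities, which we neither use nor reprove. It yields \eqref{eq1.1} and its finite versions in Corollary \ref{cor3.4}, without the restriction involving $\tau_0$. The proof quotes nothing beyond basic measure theory.

The remaining ingredients are not new. Lemma \ref{lem2.1} is the usual duality argument, also used in \cite[Theorem 4.1]{He}. Theorem \ref{thm3.3} is the classical computation for the kernel $|\ox|^{-n}$, as in \cite[Theorem 4.2]{He}; we perform it directly on $E$, so the outer regularity of the capacity is not required. Finally, working from the smallest cubes up to the largest is the standard way of computing capacities on trees (see, for instance, \cite{ARSW}). Our contribution is the choice of weights that adapts this scheme to a one-sided kernel.

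\textit{About the notation}: outside of the results quoted above, $A\approx B$ means that $C^{-1}B\leq A\leq CB$ for some $C$ depending only on $n$. We agree that $1/\infty=0$. Statements in \cite{He} are numbered as in its arXiv version.

\section{Notation and preliminary results}
\label{sec2}

Let $n\geq1$. For $\ox=(x,t)\in\mathbb{R}^n\times\mathbb{R}$ we call $t$ the \textit{time} of $\ox$, and we set
\begin{equation*}
P(\ox):=\begin{cases} t\,|\ox|^{-(n+1)} & \text{if } t>0,\\ 0 & \text{if } t\leq0,\end{cases}
\qquad\quad P^\ast(\ox):=P(-\ox).
\end{equation*}
Thus $P(0)=0$, and $0\leq P(\ox)\leq|\ox|^{-n}$ for $\ox\neq0$.

\begin{defn}[$(1/2,+)$-caloric capacity]
Let $K\subset\mathbb{R}^{n+1}$ be compact. A positive Borel measure $\nu$ supported on $K$ is \textit{admissible} if $P\ast\nu\leq1$ Lebesgue almost everywhere. We define $\gp(K)$ as the supremum of $\nu(K)$ over such measures.
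\end{defn}

This quantity is monotone in $K$. Admissible measures are finite, because $P(\ox-\cdot)$ has a positive minimum on $K$ whenever $\ox$ is later than all the points of $K$.

\begin{lem}
\label{lem2.1}
Let $K\subset\mathbb{R}^{n+1}$ be compact and let $\eta$ be a probability measure on $\mathbb{R}^{n+1}$, absolutely continuous with respect to Lebesgue measure. If $P^\ast\ast\eta\geq a>0$ at every point of $K$, then $\gp(K)\leq1/a$.
\end{lem}

\begin{proof}
If $\nu$ is admissible, then $P\ast\nu\leq1$ holds $\eta$-almost everywhere. By Tonelli's theorem,
\begin{equation*}
a\,\nu(K)\leq\int P^\ast\ast\eta\dd\nu=\int P\ast\nu\dd\eta\leq1.\qedhere
\end{equation*}
\end{proof}

\section{The \texorpdfstring{$\gp$}{(1/2,+)-caloric} capacity of Cantor sets}
\label{sec3}

Fix a sequence $(\lambda_j)_{j\geq1}$ with $0<\lambda_j\leq1/2$, and write
\begin{equation*}
N:=2^{n+1},\qquad \ell_0:=1,\qquad \ell_j:=\lambda_1\cdots\lambda_j,\qquad \theta_j:=N^{-j}\ell_j^{-n}.
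\end{equation*}
Let $\DD_0$ consist of the cube $Q^0:=[0,1]^{n+1}$. The \textit{children} of $Q\in\DD_j$ are the $N$ closed cubes of side length $\ell_{j+1}$ placed in the corners of $Q$, and $\DD_{j+1}$ is the family of all such children. So $\DD_j$ consists of $N^j$ cubes of side length $\ell_j$ with disjoint interiors. The sets under study are
\begin{equation*}
E_k:=\bigcup_{Q\in\DD_k}Q\qquad\text{and}\qquad E:=\bigcap_{k=0}^\infty E_k.
\end{equation*}
We denote by $Q^+$ the closed upper half of $Q$ in the time direction. The $N/2$ children contained in $Q^+$ are called \textit{upper}, and the other $N/2$ \textit{lower}.

We start with the upper bound. Fix a generation $k\geq0$ and put
\begin{equation*}
\ov:=(0,2\ell_k)\in\mathbb{R}^n\times\mathbb{R},\qquad
s_k:=2\theta_k,\qquad s_j:=\theta_j+s_{j+1}\quad(0\leq j<k).
\end{equation*}
Since $\theta_j=N\lambda_{j+1}^n\theta_{j+1}\leq2\theta_{j+1}$, downward induction gives $s_j\geq2\theta_j$ for all $j\leq k$. In particular,
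\begin{equation}
\label{eq3.1}
\theta_j\leq s_{j+1},\qquad 0\leq j<k.
\end{equation}
We need only one lower estimate for the kernel. Let $Q\in\DD_j$ with $j\leq k$, and take $\ox=(x,t)\in Q+\ov$ and $\oy=(y,u)\in Q$. Then $|\ox-\oy|\leq\sqrt{n+9}\,\ell_j$. So, setting $c:=\frac{1}{32}(n+9)^{-(n+1)/2}$, we have
\begin{equation}
\label{eq3.2}
P(\ox-\oy)\geq 8c\,\ell_j^{-n}=8c\,N^j\theta_j\qquad\text{whenever }\; t-u\geq\ell_j/4.
\end{equation}

\begin{lem}
\label{lem3.1}
For every $0\leq j\leq k$ and $Q\in\DD_j$ there is an absolutely continuous probability measure $\eta_Q$, supported on $Q+\ov$, such that:
\begin{enumerate}
\item[\textit{1}.] $\eta_Q(Q^++\ov)\geq1/2$.
\item[\textit{2}.] $P^\ast\ast\eta_Q\geq c\,N^js_j$ everywhere on each cube of $\DD_k$ contained in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We use downward induction on $j$. For $j=k$, let $\eta_Q$ be the normalized Lebesgue measure on $Q+\ov$. Property \textit{1} is clear. Every point of $Q+\ov$ is later than every point of $Q$ by at least $\ell_k$, so property \textit{2} follows from \eqref{eq3.2}.

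Now let $j<k$ and $\varepsilon:=\theta_j/s_{j+1}$, which belongs to $(0,1]$ by \eqref{eq3.1}. Summing over the children of $Q$, define
\begin{equation}
\label{eq3.3}
\eta_Q:=\frac{1+\varepsilon}{N}\sum_{R\text{ upper}}\eta_R\;+\;\frac{1-\varepsilon}{N}\sum_{R\text{ lower}}\eta_R.
\end{equation}
This is an absolutely continuous probability measure on $Q+\ov$. The upper children have total weight $(1+\varepsilon)/2\geq1/2$, which gives \textit{1}. To prove \textit{2}, take a point $\oy$ in a cube of $\DD_k$ contained in $Q$, and let $S$ be the child of $Q$ containing that cube.

If $S$ is upper, we keep only the term $R=S$ in \eqref{eq3.3}. By the induction hypothesis,
\begin{equation*}
P^\ast\ast\eta_Q(\oy)\geq\frac{1+\varepsilon}{N}\,c\,N^{j+1}s_{j+1}=c\,N^j(s_{j+1}+\theta_j)=c\,N^js_j.
\end{equation*}

If $S$ is lower, we also keep the upper children. For each upper child $R$, the points of $R^++\ov$ are later than $\oy$ by at least $\ell_j-\frac32\ell_{j+1}\geq\ell_j/4$. So \eqref{eq3.2} and property \textit{1} for $R$ give $P^\ast\ast\eta_R(\oy)\geq4c\,N^j\theta_j$. As these children have total weight at least $1/2$,
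\begin{align*}
P^\ast\ast\eta_Q(\oy)&\geq\frac{1-\varepsilon}{N}\,c\,N^{j+1}s_{j+1}+2c\,N^j\theta_j\\
&=c\,N^j(s_{j+1}-\theta_j+2\theta_j)=c\,N^js_j.\qedhere
\end{align*}
\end{proof}

\begin{thm}
\label{thm3.2}
For every $k\geq0$,
\begin{equation*}
\gp(E_k)\leq32\,(n+9)^{(n+1)/2}\Bigg(\sum_{j=0}^k\theta_j\Bigg)^{-1}.
\end{equation*}
\end{thm}

\begin{proof}
By Lemma \ref{lem3.1}, $P^\ast\ast\eta_{Q^0}\geq c\,s_0\geq c\sum_{j=0}^k\theta_j$ on $E_k$. Apply Lemma \ref{lem2.1}.
\end{proof}

For the lower bound the uniform measure suffices.

\begin{thm}
\label{thm3.3}
For the set $E$ and for every $k\geq0$,
\begin{equation*}
\gp(E)\geq\frac{1}{N^3}\Bigg(\sum_{j=0}^\infty\theta_j\Bigg)^{-1}
\qquad\text{and}\qquad
\gp(E_k)\geq\frac{1}{2N^3}\Bigg(\sum_{j=0}^k\theta_j\Bigg)^{-1}.
\end{equation*}
\end{thm}

\begin{proof}
Choose a random chain $Q^0\supset Q^1\supset\cdots$, where each cube is picked uniformly among the children of the previous one. Let $\mu$ be the distribution of the only point of $\bigcap_jQ^j$, a probability measure supported on $E$.

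Fix $\ox\in\mathbb{R}^{n+1}$. The cubes of $\DD_j$ that meet the closed ball $B(\ox,\ell_j)$ all lie in a cube of side length $4\ell_j$. Comparing volumes, there are at most $4^{n+1}=N^2$ of them. Each one equals $Q^j$ with probability $N^{-j}$, and hence $\mu(B(\ox,\ell_j))\leq N^{2-j}$. Splitting $\mathbb{R}^{n+1}\setminus\{\ox\}$ into the region $|\ox-\oy|>1$ and the annuli $\ell_{j+1}<|\ox-\oy|\leq\ell_j$, we get
\begin{equation*}
P\ast\mu(\ox)\leq1+\sum_{j=0}^\infty\frac{N^{2-j}}{\ell_{j+1}^n}
=\theta_0+N^3\sum_{j=1}^\infty\theta_j\leq N^3\sum_{j=0}^\infty\theta_j.
\end{equation*}
If the series converges, dividing $\mu$ by the right-hand side produces an admissible measure, and the first inequality follows. If it diverges, that inequality is trivial.

For the second one, note that $E_k$ is itself the set $E$ associated with the sequence $(\lambda_1,\ldots,\lambda_k,1/2,1/2,\ldots)$. The densities of this sequence are $\theta_0,\ldots,\theta_k,\theta_k/2,\theta_k/4,\ldots$, and their sum is at most $2\sum_{j=0}^k\theta_j$. So the first inequality implies the second.
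\end{proof}

We arrive at \eqref{eq1.1}, with no dependence on $\tau_0$.

\begin{cor}
\label{cor3.4}
Let $0<\lambda_j\leq1/2$ for every $j$. Then
\begin{equation*}
\gp(E_k)\approx\Bigg(\sum_{j=0}^k\theta_j\Bigg)^{-1}\quad\text{for all }k\geq0,
\qquad\text{and}\qquad
\gp(E)\approx\Bigg(\sum_{j=0}^\infty\theta_j\Bigg)^{-1},
\end{equation*}
with constants depending only on $n$.
\end{cor}

\begin{proof}
Only the upper bound for $E$ remains. Since $\gp(E)\leq\gp(E_k)$ for every $k$, it follows by letting $k\to\infty$ in Theorem \ref{thm3.2}.
\end{proof}

\subsection{A consequence for \texorpdfstring{$\gamma_{\Theta^{1/2}}$}{the 1/2-caloric capacity}}

We close with an observation that plays no role in the proof above. The $1/2$-caloric capacity $\gamma_{\Theta^{1/2}}(K)$ is the supremum of $|\langle T,1\rangle|$ over the distributions $T$ supported on $K$ with $\|P\ast T\|_\infty\leq1$. By \cite[Theorem 1.1]{MAPr}, it equals $\gp(K)$ for every compact set $K$. By \cite[Theorem 4.2]{MPr}, it vanishes exactly when $K$ is removable for bounded solutions of the $\Theta^{1/2}$-equation. Therefore Corollary \ref{cor3.4} also holds for $\gamma_{\Theta^{1/2}}$, and for any ratios $0<\lambda_j\leq1/2$ the set $E$ is removable if and only if $\sum_j\theta_j=\infty$.

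\begin{thebibliography}{ARSW}

\bibitem[ARSW]{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, \textit{Potential theory on trees, graphs and Ahlfors regular metric spaces}, arXiv:1010.4788.

\bibitem[C]{C} L. Carleson, \textit{Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

\bibitem[Ei]{Ei} V. Ya. Eiderman, \textit{Capacities of generalized Cantor sets}, in: Selected Topics in Complex Analysis, Oper. Theory Adv. Appl. \textbf{158}, Birkh\"auser, Basel, 2005.

\bibitem[He]{He} J. Hern\'andez, \textit{On the $(1/2,+)$-caloric capacity of Cantor sets}, Ann. Fenn. Math. \textbf{49} (2024), 211--239; arXiv:2307.07590.

\bibitem[HMPr]{HMPr} J. Hern\'andez, J. Mateu and L. Prat, \textit{On the semi-additivity of the $1/2$-symmetric caloric capacity}, Trans. Amer. Math. Soc., doi:10.1090/tran/9902; arXiv:2405.01195.

\bibitem[MAPr]{MAPr} \`A. Mart\'in-Ag\"uera and L. Prat, \textit{Fractional caloric capacities: equality and subadditivity}, arXiv:2612.16295.

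\bibitem[MPr]{MPr} J. Mateu and L. Prat, \textit{Removable singularities for solutions of the fractional heat equation in time varying domains}, Potential Anal. \textbf{60} (2024), 833--873.

\bibitem[N]{N} M. Nishio, \textit{The Wiener criterion of regular points for the parabolic operator of order $\alpha$}, Nagoya Math. J. \textbf{116} (1989), 163--179.

\bibitem[O]{O} M. Ohtsuka, \textit{Capacit\'e d'ensembles de Cantor g\'en\'eralis\'es}, Nagoya Math. J. \textbf{11} (1957), 151--160.

\end{thebibliography}

\end{document}
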